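\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\renewcommand{\epsilon}{\varepsilon}

\title{Trellis source coding with a bounded number of states}
\author{Claude}
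\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lossy compression of a memoryless source, at a fixed rate, by a decoder with $S$ states. Viterbi and Omura proved in 1974 that the least possible distortion converges to Shannon's limit as $S$ grows. We determine the speed of this convergence. For finite sources and for the Gaussian source, the gap is of order $(\log S)^{-2}$. For symmetric sources it equals $c(\log S+3\log\log S)^{-2}+O((\log S)^{-3})$ with an explicit constant $c$. This gives, up to a bounded factor, the number of states needed for a prescribed accuracy. The lower bounds apply to every code. The proofs compare a code with a branching random walk with a killing boundary.
\end{abstract}

\section{Introduction}

Let $\calX$ and $\calY$ be standard Borel spaces and let $d:\calX\times\calY\to[0,+\infty)$ be a measurable function, the distortion. The source is a sequence $(X_t,t\geq1)$ of i.i.d. copies of an $\calX$-valued random variable $X$. We fix an integer $b\geq2$ and write $[b]=\{1,\dots,b\}$. A \emph{trellis code} with $S$ states and length $n$ consists of an initial state $s_0\in[S]$ and of maps $f_t:[S]\times[b]\to[S]$ and $g_t:[S]\times[b]\to\calY$. A message $u\in[b]^n$ is decoded by the rule
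\[
 s_t=f_t(s_{t-1},u_t),\qquad y_t(u)=g_t(s_{t-1},u_t).
\]
The encoder sends the message whose output is closest to the source. The Viterbi algorithm finds this message in $O(bS)$ operations per letter, so $S$ measures the complexity of the code. Taking the infimum over all codes, we set
\[
 D_n(S)=\inf\frac1n\,\E\Big[\min_{u\in[b]^n}\sum_{t=1}^n d(X_t,y_t(u))\Big]\quad\text{and}\quad D(S)=\lim_{n\to+\infty}D_n(S)=\inf_nD_n(S).
\]
The limit exists because codes can be concatenated. The rate is $\log b$ per letter, and fractional rates are obtained by grouping letters.

Given $\lambda>0$ and a variable $Y$ with law $Q$ on $\calY$, independent of $X$, we write
\[
 J(x)=-\log\big(b\,\E[e^{-\lambda d(x,Y)}]\big)\quad\text{and}\quad\xi(x,y)=J(x)-\lambda d(x,y).
\]
We assume throughout that $\lambda$ and $Q$ can be chosen so that
\begin{equation}\label{eqn:critical}
 b\,\E\big[e^{\xi(X,y)}\big]\leq1\ \text{ for all }y\in\calY,\qquad\E\big[\xi(X,Y)e^{\xi(X,Y)}\big]=0,
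\end{equation}
and
\begin{equation}\label{eqn:integrability}
 \E[d(X,Y)^k]<+\infty\ \text{ for all }k\geq1.
\end{equation}
The conditions \eqref{eqn:critical} are the classical optimality conditions of rate-distortion theory \cite{Ber71,Csi74}. Under them, Shannon's distortion at rate $\log b$ is
\[
 D^*=b\,\E\big[d(X,Y)e^{\xi(X,Y)}\big].
\]
For finite alphabets they hold whenever $\log b$ is smaller than the rate required for the least possible distortion. We also set $\sigma^2=b\,\E[\xi(X,Y)^2e^{\xi(X,Y)}]$. The source is called \emph{symmetric} if $d$ is bounded, the law of $d(X,y)$ does not depend on $y$, and the law of $d(x,Y)$ does not depend on $x$. Examples are the uniform law on a finite alphabet with the Hamming distortion, and the uniform law on a torus with the squared distance.

Viterbi and Omura \cite{ViO74} proved that $D(S)\to D^*$, and Gray \cite{Gra77} showed that time-invariant decoders suffice; see also \cite{MGL11}. Trellis codes have since become a standard tool in quantization \cite{MaF90}, in steganography \cite{FJF11} and in the compression of neural networks \cite{TSHD24}. To our knowledge, the speed of this convergence has remained unknown. The bound of \cite{ViO74} gives $D(S)-D^*=O(\log\log S/\log S)$, as do optimal block codes of length proportional to $\log S$ \cite{ZYW97}. We know of no previous lower bound of a comparable order that is valid for all codes.

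More is known about random tree codes, which have no limit on the number of states. For finite symmetric sources, Gallager \cite{Gal74} gave a search algorithm that comes within $\epsilon$ of $D^*$ in $\exp(O(\epsilon^{-1/2}))$ operations per letter on average. The algorithm of Jelinek and Anderson \cite{JeA71} keeps the $N$ best messages at each step. On a random tree code for a symmetric source, it is a branching random walk with selection of the $N$ rightmost individuals. The speed of that process has a correction of order $(\log N)^{-2}$, predicted by Brunet and Derrida \cite{BrD97} and proved by B\'erard and Gou\'er\'e \cite{BeG10}. Brunet, Derrida, Mueller and Munier \cite{BDMM06} predicted that $\log N$ should be replaced by $\log N+3\log\log N$; see \cite{BBS13,Mai16,MMQ11} for rigorous results in this direction. These works concern independent randomness, and leave open whether a carefully designed code can do better.

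Our main result gives the distortion of the best code.

\begin{theorem}\label{thm:main}
For a symmetric source satisfying \eqref{eqn:critical}, we have, as $S\to+\infty$,
\[
 D(S)=D^*+\frac{\pi^2\sigma^2}{2\lambda(\log S+3\log\log S)^2}+O\Big(\frac1{(\log S)^3}\Big).
\]
Equivalently, the least $S$ such that $D(S)\leq D^*+\epsilon$ lies, for small $\epsilon$, between two positive constants times
\[
 \epsilon^{3/2}\exp\Big(\frac{\pi\sigma}{\sqrt{2\lambda\epsilon}}\Big).
\]
\end{theorem}

As an example, consider fair bits compressed at rate $k/m<1$. Here $\calX=\calY=\{0,1\}^m$, $b=2^k$ and $d$ is the Hamming distance. Let $\delta_*<1/2$ have binary entropy $1-k/m$. The least fraction of erroneous bits is
\[
 \delta_*+\frac{\pi^2\delta_*(1-\delta_*)\log\frac{1-\delta_*}{\delta_*}}{2(\log S+3\log\log S)^2}+O\Big(\frac1{(\log S)^3}\Big),
\]
and the proof shows that linear trellis codes achieve this expansion.

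Without symmetry we obtain the order of the gap. For infinite alphabets we use a non-degeneracy condition: there exists $\delta>0$ such that
\begin{equation}\label{eqn:spread}
 b\,\E\big[e^{\xi(X,y)}\ind{|\xi(X,y)-z|\leq\delta}\big]\leq1-\delta\quad\text{for all }y\in\calY,\ z\in\R.
\end{equation}

\begin{theorem}\label{thm:general}
Assume \eqref{eqn:critical} and \eqref{eqn:integrability}. Assume also that $\calX$ and $\calY$ are finite, or that \eqref{eqn:spread} holds. There exist $c,C>0$ such that, for all large $S$,
\[
 \frac{c}{(\log S)^2}\leq D(S)-D^*\leq\frac{C}{(\log S)^2}.
\]
\end{theorem}

This covers a standard Gaussian vector of $\R^m$ with $d(x,y)=|x-y|^2$. Indeed, take $v=b^{-2/m}$, $\lambda=1/(2v)$ and $Q=\mathcal N(0,(1-v)\mathrm{Id})$. Then $\xi(x,y)=|x|^2/2-|x-y|^2/(2v)$, and the density $be^{\xi(\cdot,y)}$ turns the law of $X$ into $\mathcal N(y,v\,\mathrm{Id})$. As $\xi$ is quadratic in $x_1$ with a fixed non-zero leading coefficient, the left-hand side of \eqref{eqn:spread} is $O(\sqrt\delta)$ uniformly in $y$ and $z$.

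The codes we construct have length $O((\log S)^4)$, so the time index can be stored in the state. Hence Theorem \ref{thm:general} and the leading term of Theorem \ref{thm:main} also hold for time-invariant decoders. For symmetric sources one can even use the sliding-block decoders of \cite{Gra77,MGL11}, given by $y_t=g(u_{t-\nu},\dots,u_t)$ for a single function $g$. Let $D^{\mathrm{sb}}(\nu)$ be the infimum over $g$ of the upper limit of their distortion as $n\to+\infty$.

\begin{theorem}\label{thm:sliding}
For a symmetric source satisfying \eqref{eqn:critical}, we have
\[
 D^{\mathrm{sb}}(\nu)=D^*+\frac{\pi^2\sigma^2}{2\lambda(\nu\log b)^2}+O(\nu^{-5/2}).
\]
\end{theorem}

The Viterbi algorithm keeps at most $S$ messages alive, and each of them has $b$ children. It is therefore a branching-selection process, and \eqref{eqn:critical} places it in the boundary case. We follow the idea used by Mallein \cite{Mal17}, after \cite{BeG10}. A limit $e^{\ell}$ on the population is traded for a killing boundary, with the population confined to a strip of width about $\ell$. The confined process is then studied through its first two moments, on the critical time scale $\ell^3$.

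The monotone coupling of \cite{BeG10,Mal17} is not available here. In a given code, all the displacements at time $t$ are functions of the single letter $X_t$. Moreover, the survivors are the best message in each state, and not the $S$ best messages. We therefore make the comparison at the level of moments. The lower bounds need only a first moment, so they hold for all codes. The upper bounds need only pairwise independence.

We denote by $c$ and $C$ positive constants that depend only on the source, on $d$ and on $b$. Their values may differ from one occurrence to the next.

Section \ref{sec:lemmas} contains the moment formulas and the random walk estimates. In Section \ref{sec:killing} we use a killing boundary to prove the lower bounds, for a class of schemes larger than trellis codes. In Section \ref{sec:random} we study random trellis codes and prove the three theorems.

\section{Some preliminary lemmas}\label{sec:lemmas}

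\subsection{The spine of a code}

By Jensen's inequality, $-\log b\leq J(x)\leq\lambda\E[d(x,Y)]$, so $J(X)$ has finite moments of all orders. By \eqref{eqn:critical}, $\E[J(X)]=\lambda D^*$. Therefore any random word $(y_1,\dots,y_n)$ satisfies
\begin{equation}\label{eqn:score}
 \lambda\,\E\Big[\sum_{t=1}^n\big(d(X_t,y_t)-D^*\big)\Big]=-\E\Big[\sum_{t=1}^n\xi(X_t,y_t)\Big].
\end{equation}
We call $\sum_t\xi(X_t,y_t)$ the \emph{score} of the word.

Let $\hP$ be a law under which the pairs $(X_t,Y_t)$ are i.i.d., with density $be^{\xi}$ with respect to the law of $(X,Y)$. Since $b\,\E[e^{\xi(x,Y)}]=1$ for all $x$, the source keeps its law under $\hP$. The process $V_t=\sum_{j\leq t}\xi(X_j,Y_j)$ is a centred random walk with variance $\sigma^2$. Its steps have moments of all orders, because $\xi\leq J$ and $\hE[e^{-\xi}]=b$. The variable $\xi$ is not a function of $X$ alone, since it would then equal $-\log b$. In particular $\sigma>0$. A superscript $X$ denotes conditioning on the source.

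For $y\in\calY$ we define a sub-probability measure on $\R$ by
\[
 \mu_y(A)=b\,\E\big[e^{\xi(X,y)}\ind{\xi(X,y)\in A}\big].
\]
For a symmetric source, every $\mu_y$ is the step law of $V$, and $V$ is independent of the source under $\hP$.

We say that a measurable map $\Phi:\calX^n\to\calY^n$ has \emph{width at most $S$} if the following holds. For every $k$ and every window of $k$ consecutive times, once the source letters outside the window are fixed, the output inside the window takes at most $Sb^k$ values. A trellis code with $S$ states has width at most $S$, whatever the encoder.

\begin{lemma}[Many-to-one inequality]\label{lem:manytoone}
Let $\Phi$ have width at most $S$ and set $\xi_t=\xi(X_t,\Phi_t(X_1,\dots,X_n))$. For $t+k\leq n$ and measurable $F\geq0$,
\[
 \E[F(\xi_{t+1},\dots,\xi_{t+k})]\leq S\sup_{y\in\calY^k}\int e^{-(z_1+\dots+z_k)}F(z)\,\mu_{y_1}(dz_1)\cdots\mu_{y_k}(dz_k).
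\]
\end{lemma}

\begin{proof}
We condition on the letters outside the window, and bound $F$ by the sum of its values over the possible outputs, of which there are at most $Sb^k$. For a fixed output $y$, the expectation equals $b^{-k}$ times the integral.
\end{proof}

We now define the \emph{random trellis} with $S=b^\nu$ states, where $\nu\geq1$. Its states are the words of $[b]^\nu$. On reading a symbol, it appends this symbol to the state and erases the oldest one. Thus any state can be reached from any other in exactly $\nu$ steps. An edge is a pair formed by a state and a symbol, and the edge $e$ outputs the label $Y_t(e)$ at time $t$. Before the first step, a random permutation $\varpi$ is applied to the state. We require that:
\begin{itemize}
\item for each $t$, the labels $Y_t(e)$ have law $Q$ and are pairwise independent;
\item $\varpi$ sends each ordered pair of distinct states to a uniformly distributed such pair;
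\item the source, $\varpi$ and the families $Y_1(\cdot),Y_2(\cdot),\dots$ are independent.
\end{itemize}

A \emph{path} $\bu=(s,u)$ consists of an initial state and a message $u\in[b]^n$. We write $V_t(\bu)$ for its score at time $t$. The \emph{meeting set} $\calT(\bu,\bu')\subset\{0,\dots,n\}$ is the set of times at which two paths occupy the same state. They use the same edge at time $t$ if and only if both $t-1$ and $t$ belong to this set.

Let $\calT\subset\{0,\dots,n\}$ have maximal intervals $[r_1,t_1],\dots,[r_j,t_j]$. Under $\hP^X_\calT$, let $V$ and $V'$ be two walks with the law of $V$ under $\hP^X$, whose steps are equal at the times of $\bigcup_i(r_i,t_i]$ and independent otherwise. We set
\[
 \Theta_\calT=\prod_{i=1}^j\frac{e^{V_{t_i}-V_{r_i}}}{S}.
\]

\begin{lemma}[Many-to-two inequality]\label{lem:manytotwo}
For all states $s,s'$ and measurable $F,H\geq0$, writing $\bu=(s,u)$ and $\bu'=(s',u')$, we have
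\[
 \E^X\Big[\sum_ue^{V_n(\bu)}F(V(\bu))\Big]=\hE^X[F(V)]
\]
and
\[
 \E^X\Big[\sum_{u,u'}e^{V_n(\bu)+V_n(\bu')}H(V(\bu),V(\bu'))\ind{\calT(\bu,\bu')=\calT}\Big]\leq\kappa\,\hE^X_\calT[\Theta_\calT H(V,V')].
\]
Here $\kappa=1$ if $\calT=\emptyset$. Otherwise $\kappa=2$ if $s\neq s'$, and $\kappa=S$ if $s=s'$.
\end{lemma}

\begin{proof}
Weighting the law of a label by $be^{\xi}$ gives its law under $\hP^X$, which proves the first formula. In the second one, an edge used by both paths carries one more factor $be^\xi$. The left-hand side is thus equal to
\[
 \P(\calT(\bu,\bu')=\calT)\ \hE^X_\calT\Big[H(V,V')\prod_{i=1}^jb^{t_i-r_i}e^{V_{t_i}-V_{r_i}}\Big],
\]
where $u$ and $u'$ are now independent and uniform.

We view $(\varpi(s),u)$ and $(\varpi(s'),u')$ as words indexed by $(-\nu,n]$. If their meeting set is $\calT$, they agree on the intervals $(r_i-\nu,t_i]$. These intervals are disjoint, because the words differ at $t_i+1$ when $t_i<n$. For two independent uniform words, this has probability at most $\prod_iS^{-1}b^{-(t_i-r_i)}$. Our two words have the law of such a pair conditioned on an event of probability $1-1/S$ if $s\neq s'$, and $1/S$ if $s=s'$. If $\calT=\emptyset$, we bound the probability by $1$.
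\end{proof}

\subsection{Random walk in a strip}\label{subsec:strip}

We use two classical estimates. The first is the ballot estimate \cite{Koz76}: for a centred random walk $V$ with finite positive variance, the probability that $\min_{j\leq m}V_j\geq-z$ is at most $C(1+z)/\sqrt m$, for all $z\geq0$. The second is the Kolmogorov--Rogozin inequality \cite{Rog61}: if $Z_1,\dots,Z_m$ are independent and $\sup_z\P(|Z_i-z|\leq\delta)\leq1-\delta'$ for all $i$, then
\begin{equation}\label{eqn:rogozin}
 \sup_z\P(|Z_1+\dots+Z_m-z|\leq L)\leq\frac{CL}{\delta\sqrt{\delta'm}}\quad\text{for all }L\geq\delta.
\end{equation}

In the rest of this subsection the source is symmetric, and we fix $a$ such that $|\xi|\leq a-1$ almost surely. Given $\ell$ large and $\epsilon\in(0,1]$, we consider under $\hP_x$ the walk $W_t=x+V_t+\epsilon t$, and its exit time $T$ from $I=[2a,\ell-2a]$. The next lemma plays the role of the Mogul'ski\u\i{} estimate in \cite{Mal17}. The function $h$ is the usual one in this subject \cite{BrD97,BeG11,BBS13}, and the splitting of the walk into three parts is standard, see for instance \cite{AiS10}.

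\begin{lemma}\label{lem:strip}
For all large $\ell$ there exist $\alpha=O(\ell^{-2})$ and
\begin{equation}\label{eqn:epsilon}
 \epsilon=\epsilon(\ell)=\frac{\pi^2\sigma^2}{2\ell^2}+O(\ell^{-3})
\end{equation}
such that the following holds with $h(x)=\ell e^{\alpha x}\sin(\pi x/\ell)$. The kernel on $I$ defined by
\[
 \Pi f(x)=\frac{e^\epsilon}{h(x)}\hE_x\big[h(W_1)f(W_1)\ind{W_1\in I}\big]
\]
satisfies $\Pi1\leq1$, with equality on $[3a,\ell-3a]$. Moreover $\hE_{2a}[e^{\epsilon T}]\leq C$, and
\begin{equation}\label{eqn:local}
 \Pi^t(x,[y,y+1])\leq Ch(y)^2\big(t^{-3/2}+\ell^{-3}\big)\quad\text{for all }x,y\in I,\ t\geq1.
\end{equation}
\end{lemma}

\begin{proof}
For small complex $\zeta$, let
\[
 \Lambda(\zeta)=-\frac{\log\hE[e^{\zeta V_1}]}{1+\zeta}=-\frac{\sigma^2\zeta^2}2+O(|\zeta|^3).
\]
If $\zeta=\alpha+i\pi/\ell$ with $|\alpha|\leq1/\ell$, the imaginary part of $\Lambda(\zeta)$ is $-\pi\sigma^2\alpha/\ell+O(\ell^{-3})$. It therefore vanishes for some real $\alpha=O(\ell^{-2})$. Then $\epsilon=\Lambda(\zeta)$ satisfies \eqref{eqn:epsilon}, and $e^{\epsilon t+\zeta W_t}$ is a martingale. Hence so is $e^{\epsilon t}h(W_t)$.

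On $[0,\ell]$, the function $h$ is comparable to $\min(x,\ell-x)$. Up to time $T$ the walk stays in $[a,\ell-a]$, where $h\geq c$. This proves the claims on $\Pi1$, and optional stopping gives $c\,\hE_{2a}[e^{\epsilon(T\wedge t)}]\leq h(2a)\leq C$ for all $t$.

Let $3\leq t\leq\ell^2$, so that $\epsilon t\leq C$, and let $m=\floor{t/3}$. Consider the event $\{T>t,W_t\in[y,y+1]\}$. On this event, the first $m$ steps keep a walk started from $x$ in $[0,\ell]$. By the ballot estimate for $V$ or $-V$, this has probability at most $Ch(x)/\sqrt m$. The last $m$ steps, read backwards, keep a walk started from $y$ in $[-1,\ell+1]$, which has probability at most $Ch(y)/\sqrt m$. Given these two groups of steps, the sum of the others must fall in a given unit interval, which has probability at most $C/\sqrt m$ by \eqref{eqn:rogozin}. Multiplying the product of the three bounds by $Ch(y)/h(x)$ gives \eqref{eqn:local}. The case $t<3$ is trivial. For $t>\ell^2$, we apply the bound to the last $\floor{\ell^2}$ steps.
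\end{proof}

We write $\varphi_-(x)=e^{-x/8}$ and $\varphi_+(x)=e^{-(\ell-x)/8}$.

\begin{corollary}\label{cor:strip}
There exist $C>0$ and $\beta,\theta\in(0,1/4)$ with the following property. Let $B=[2\beta\ell,(1-2\beta)\ell]$ and fix $\gamma>0$. For all large $\ell$ and all $\ell^2\leq n\leq2\theta\ell^3$,
\begin{align}
 \sum_{t=0}^n\Pi^t\varphi_\pm(x)&\leq C&&\text{for }x\in I,\label{eqn:green}\\
 \sum_{t=0}^n\big(\Pi^t\varphi_-(x)\big)^2&\leq C\ell^{-3}&&\text{for }x\in I,\ x\geq\gamma\ell,\label{eqn:greentwo}\\
 \Pi^n(x,B)&\geq1/2&&\text{for }x\in[\gamma\ell,(1-\gamma)\ell].\label{eqn:survive}
\end{align}
\end{corollary}

\begin{proof}
Summing \eqref{eqn:local} over unit intervals gives $\Pi^t\varphi_\pm\leq C(t^{-3/2}+\ell^{-3})$ for $t\geq1$. This proves \eqref{eqn:green}, and bounds the contribution of the times $t>\ell^{3/2}$ to \eqref{eqn:greentwo}. For $t\leq\ell^{3/2}$, Hoeffding's inequality yields
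\[
 \Pi^t\big(x,\{y:|y-x|\geq\gamma\ell/2\}\big)\leq C\ell e^{-c\gamma^2\sqrt\ell},
\]
so these times contribute $o(\ell^{-3})$.

By the same two bounds,
\[
 1-\Pi^n1(x)\leq\sum_{t<n}\Pi^t\big(x,I\setminus[3a,\ell-3a]\big)\leq C\theta+o(1)
\]
for $x\in[\gamma\ell,(1-\gamma)\ell]$. Finally $\Pi^n(x,I\setminus B)\leq C\beta^3$ by \eqref{eqn:local}. Taking $\theta$ and $\beta$ small proves \eqref{eqn:survive}.
\end{proof}

\subsection{Small deviations for a general source}

We start with an upper bound that is uniform in the output of the code.

\begin{lemma}\label{lem:upper}
Under the assumptions of Theorem \ref{thm:general}, there exists $A>0$ such that for all large $L$, with $m=\ceil{AL^2}$,
\[
 \sup_{y\in\calY^m}\mu_{y_1}*\dots*\mu_{y_m}([-2L,2L])\leq e^{-1}.
\]
\end{lemma}

\begin{proof}
Call a letter $y$ regular if $\mu_y([z-\delta,z+\delta])\leq1-\delta$ for all $z$. In that case, either $\mu_y$ has mass at most $1-\delta/2$, or its normalised version gives mass at most $1-\delta/2$ to each of these intervals. Suppose that $k\geq1$ of the $m$ letters are regular. One of the two cases occurs at least $k/2$ times, so by \eqref{eqn:rogozin} the mass of $[-2L,2L]$ is at most $CL/\sqrt k$.

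Under \eqref{eqn:spread} we have $k=m$. If the alphabets are finite and $\delta$ is small, a letter $y$ is regular unless $\mu_y$ is a unit point mass. This point mass is then located at $-\log b$. As $\xi$ is bounded, the mass of $[-2L,2L]$ is zero unless $k\geq cm$. In both cases it remains to take $A$ large.
\end{proof}

The matching lower bound has to hold conditionally on the source. Quenched estimates of this kind are studied in \cite{LvH23}. We give a direct proof of the version we need.

\begin{lemma}\label{lem:lower}
Assume \eqref{eqn:critical} and \eqref{eqn:integrability}. There exists $A>0$ such that for every large integer $L$, with probability at least $1/2$,
\[
 \hP^X\big(|V_t|\leq L\text{ for all }t\leq L^3\big)\geq e^{-AL}.
\]
\end{lemma}

\begin{proof}
We push the walk towards the origin without changing the law of the source. Let $g_0$ be the sign of $\xi-\hE^X[\xi]$, and let $g=(g_0-\hE^X[g_0])/2$. Then $|g|\leq1$ and $\hE^X[g]=0$. Moreover $c_0:=\hE[g\xi]=\frac12\hE|\xi-\hE^X[\xi]|$ is positive.

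Set $n=L^3$, $\psi(v)=1-(v/L)^2$ and $\xi_t=V_t-V_{t-1}$. Let $\tau$ be the first time $t$ such that $\psi(V_t)<L^{-1/2}$ or $|\xi_t|>\sqrt L/8$. For a constant $A_0$ to be chosen, we define
\[
 \eta_t=-\frac{A_0V_{t-1}}{L^2\psi(V_{t-1})}\ind{t\leq\tau},\qquad R=\prod_{t=1}^n\big(1+\eta_tg(X_t,Y_t)\big),\qquad\tP=R\cdot\hP.
\]
For large $L$ we have $|\eta_t|\leq1/2$. Since $\hE^X[R]=1$, the source keeps its law under $\tP$.

Let $f=\psi^{-4}$, $U_0=1$ and $U_t=f(V_t)\ind{|\xi_t|\leq\sqrt L/8}$. If $\psi(v)\geq L^{-1/2}$ and $|z|\leq\sqrt L/8$, then $\psi(v+z)\geq\psi(v)/2$. Taylor's formula then gives
\[
 f(v+z)\leq f(v)+8vL^{-2}\psi(v)^{-5}z+CL^{-2}\psi(v)^{-6}z^2.
\]
Under $\tP$ and given the past, $\xi_t\ind{|\xi_t|\leq\sqrt L/8}$ has mean $c_0\eta_t+O(1/L)$ and second moment at most $2\sigma^2$. Thus on $\{t\leq\tau\}$, writing $\psi=\psi(V_{t-1})$, the conditional mean of $U_t-U_{t-1}$ is at most
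\[
 L^{-2}\psi^{-6}\big(C_1-8c_0A_0(1-\psi)\big),
\]
where $C_1$ does not depend on $A_0$. We choose $4c_0A_0=C_1+1$. Treating separately $\psi\leq1/2$ and $\psi>1/2$, this bound is at most $L^{-2}(C-\psi^{-6})$. Summing over $t$, we obtain
\[
 \tE[U_{n\wedge\tau}]+L^{-2}\,\tE\Big[\sum_{t\leq n\wedge\tau}\psi(V_{t-1})^{-6}\Big]\leq CL.
\]

At time $\tau$, either $U_\tau>L^2$ or the last step exceeds $\sqrt L/8$ in absolute value. Hence
\[
 \tP(\tau\leq n)\leq C/L+2n\,\hP(|\xi_1|>\sqrt L/8)\longrightarrow0.
\]
Using $\log(1+z)\leq z$, we also get $\tE[\log R]\leq\tE[\sum_t\eta_t^2]\leq CL$, while $\tE[(\log R)_-]\leq1$. By the Markov inequality, for $A$ large, the event $\mathcal E=\{\tau>n,\,R\leq e^{AL}/2\}$ satisfies $\tP(\mathcal E)\geq3/4$. Therefore $\tP^X(\mathcal E)\geq1/2$ with probability at least $1/2$. In that case $\hP^X(\mathcal E)\geq e^{-AL}$.
\end{proof}

\section{Codes of bounded width and a killing boundary}\label{sec:killing}

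Let $\underline D(S)$ be the lower limit, as $n\to+\infty$, of the least mean distortion per letter of a map $\Phi:\calX^n\to\calY^n$ of width at most $S$. We have $\underline D(S)\leq D(S)$. In this section we bound $\underline D(S)$ from below.

If the score decreases more slowly than a line of slope $-\epsilon$, there are many times from which it stays above a line of that slope. Each of these times is a survival event for a process with a killing boundary. This way of counting comes from \cite{Pem09,BeG10}. As in \cite[Lemma 3.1]{Mal17}, we bound the probability of survival by the mean number of first crossings of a second, higher line. This step requires no independence between the branches of the code.

Given $\epsilon\in(0,1]$ and $L>0$, we write $w_j=z_1+\dots+z_j+\epsilon j$ and
\begin{align*}
 q_k&=\sup_{y\in\calY^k}\mu_{y_1}\otimes\dots\otimes\mu_{y_k}\big(w_j\in[0,L]\text{ for }j\leq k\big),\\
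 q_k^+&=\sup_{y\in\calY^k}\mu_{y_1}\otimes\dots\otimes\mu_{y_k}\big(w_j\in[0,L]\text{ for }j<k,\ w_k>L\big).
\end{align*}

\begin{lemma}\label{lem:killing}
Assume \eqref{eqn:critical} and \eqref{eqn:integrability}, and that $e^{\epsilon k}q_k\to0$ as $k\to+\infty$. Let $\rho=Se^{-L}\sum_{k\geq1}e^{\epsilon k}q_k^+$. Then
\[
 \lambda(\underline D(S)-D^*)\geq\epsilon-C\sqrt\rho.
\]
If $d$ is bounded, $\sqrt\rho$ can be replaced by $\rho$.
\end{lemma}

\begin{proof}
Let $\Phi$ have width at most $S$. With the notation of Lemma \ref{lem:manytoone}, set $H_t=\xi_1+\dots+\xi_t+\epsilon t$ and $m_t=\min_{t\leq j\leq n}H_j$. Let $\mathcal A_t$ be the event $\{m_t=H_t\}$. Outside $\mathcal A_t$ we have $m_{t+1}=m_t$. On $\mathcal A_t$ we have $m_{t+1}-m_t\leq H_{t+1}-H_t$. Since $m_0\leq0$, $m_n=H_n$ and $\xi\leq J$,
\begin{equation}\label{eqn:minima}
 H_n\leq\sum_{t=0}^{n-1}\big(|J(X_{t+1})|+1\big)\mathbf 1_{\mathcal A_t}.
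\end{equation}

On $\mathcal A_t$, the process $(H_{t+k}-H_t)_k$ either leaves $[0,L]$ through the top, or stays in this interval until $k=n-t$. We apply Lemma \ref{lem:manytoone} to each possible exit time and to the last case. As $e^{-(z_1+\dots+z_k)}=e^{\epsilon k-w_k}$, we get
\[
 \P(\mathcal A_t)\leq\rho+Se^{\epsilon(n-t)}q_{n-t}.
\]
By \eqref{eqn:minima} and the Cauchy--Schwarz inequality, $\E[H_n]/n\leq C\sqrt\rho+o(1)$ as $n\to+\infty$, uniformly in $\Phi$. If $d$ is bounded, so is $J$, and we obtain $C\rho+o(1)$ directly. We conclude using \eqref{eqn:score}.
\end{proof}

From now on we write
\[
 \ell_0=\log S+3\log\log S\quad\text{and}\quad\epsilon_0=\frac{\pi^2\sigma^2}{2\ell_0^2}.
\]

\begin{theorem}\label{thm:converse}
Let $S$ be large. Under the assumptions of Theorem \ref{thm:main}, we have $\lambda(\underline D(S)-D^*)\geq\epsilon_0-C\ell_0^{-3}$. Under those of Theorem \ref{thm:general}, we have $\underline D(S)-D^*\geq c(\log S)^{-2}$.
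\end{theorem}

\begin{proof}
In the symmetric case we use Lemma \ref{lem:strip} with $\ell=\ell_0$, and take $\epsilon=\epsilon(\ell_0)$ and $L=\ell_0-4a$. Then
\[
 \sum_{k\geq1}e^{\epsilon k}q_k^+\leq\hE_{2a}[e^{\epsilon T}]\leq C\quad\text{and}\quad e^{\epsilon k}q_k\leq\hE_{2a}\big[e^{\epsilon T}\ind{T>k}\big]\longrightarrow0.
\]
Thus $\rho\leq CSe^{-\ell_0}=C(\log S)^{-3}$. The first claim follows from Lemma \ref{lem:killing} and \eqref{eqn:epsilon}.

In the general case we take $L=2\log S$, $m$ as in Lemma \ref{lem:upper} and $\epsilon=1/(2m)$. While $w$ stays in $[0,L]$, every sum of $m$ consecutive $z_j$ lies in $[-2L,2L]$. Hence $q_k\leq e^{-\floor{k/m}}$ and $q_k^+\leq e^{-\floor{(k-1)/m}}$, so that $\rho\leq CL^2/S$. Lemma \ref{lem:killing} gives $\lambda(\underline D(S)-D^*)\geq cL^{-2}-CLS^{-1/2}$.
\end{proof}

Theorem \ref{thm:converse} applies to two other classes of schemes. The first consists of an arbitrary labelling of the $b$-ary tree, searched by any algorithm that retains at most $S$ nodes of depth $t$ after reading $X_1,\dots,X_t$. The output in a window is determined by one retained node and $k$ symbols, so the width is at most $S$. The second consists of an \emph{encoder} with $S$ states, which emits one symbol of $[b]$ per source letter, followed by an arbitrary decoder. Given the letters outside a window, the whole message is determined by the symbols emitted in the window and the state at its end. The width is again at most $S$.

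\section{Random trellis codes}\label{sec:random}

Since $D(S)$ is non-increasing, it is enough to prove the upper bounds for $S=b^\nu$, which we assume from now on.

\subsection{Number of paths in a strip}

In this subsection the source is symmetric. We run the random trellis for $n=\floor{\theta\ell_0^3}$ steps, with $\beta$ and $\theta$ as in Corollary \ref{cor:strip}. To reach the precision of Theorem \ref{thm:main}, the mean loss of score over this period may exceed $\epsilon_0n$ only by a constant. We therefore pass a whole weighted population from one period to the next.

A probability vector $p$ on the set of states is called \emph{spread} if its non-zero entries lie in $[S^{\beta-1},S^{-\beta}]$. For large $S$, the uniform law on $\ceil{\sqrt S}$ states is an example. In the proof below, the second moment is expanded over the segments shared by two paths of bounded range, as in \cite{Din13,DSW15}.

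\begin{lemma}\label{lem:period}
There exist $k_0\geq1$ and $C>0$ such that the following holds for all large $S$, every spread vector $p$ and every integer $k\in[k_0,7\log\ell_0]$. With probability at least $1-Ce^{-k/2}$, there exists a spread vector $p'$ such that each state $s'$ with $p'_{s'}>0$ is the end of a path $\bu=(s,u)$ satisfying
\begin{equation}\label{eqn:period}
 \log p_s+V_n(\bu)\geq\log p'_{s'}-\epsilon_0n-Ck.
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{subsec:strip} with $\ell=\ell_0-k$, and we set
\[
 \omega=\frac{e^\ell}{S\ell^3}\leq2e^{-k}\quad\text{and}\quad M=e^{k/2}.
\]
To each state $s$ in the support of $p$ we give the height $x_s=\ell+\log(Mp_s/\ell)$. For large $S$, it lies in $[\beta\ell/2,(1-\beta/2)\ell]$. The height at time $t$ of a path $\bu$ started from $s$ is $W_t(\bu)=x_s+V_t(\bu)+\epsilon t$. We call the path \emph{good} if its height stays in $I$ and ends in $B$. A good path receives the weight
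\begin{equation}\label{eqn:weight}
 w(\bu)=p_se^{V_n(\bu)+\epsilon n}\,\frac{h(W_n(\bu))}{h(x_s)}=\frac\ell Me^{W_n(\bu)-\ell}\,\frac{h(W_n(\bu))}{h(x_s)},
\end{equation}
in which the ratio of the two values of $h$ lies in $[c,C]$. Other paths have weight $0$. Let $Z$ be the total weight. By Lemma \ref{lem:manytotwo} and \eqref{eqn:survive},
\[
 \E[Z]=\sum_sp_s\Pi^n(x_s,B)\in[1/2,1].
\]

We first bound the variance of $Z$ by means of Lemma \ref{lem:manytotwo}. We write $e^{\epsilon n}h(W_n)/h(W_0)$ as the product of the factors $e^\epsilon h(W_t)/h(W_{t-1})$. A step that is not shared then acts on the pair of heights through the kernel $\Pi\otimes\Pi$. An interval of the meeting set with $t\geq0$ steps, together with its factor in $\Theta_\calT$, acts through a kernel bounded by
\[
 K_tf(x,x')=\frac1S\int\Pi^t(x,dy)\,e^{y-x}\,\frac{h(y')}{h(x')}\,f(y,y')\ind{y'\in I},\qquad y'=y+x'-x.
\]
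We set $K=\sum_{t=0}^nK_t$ and $G=\sum_{t=0}^n\Pi^t\otimes\Pi^t$. We sum over the lengths of the intervals of $\calT$ and of the gaps before them, and use $\Pi1\leq1$ after the last interval. This gives
\begin{equation}\label{eqn:expansion}
 \E[Z^2]\leq\E[Z]^2+2\sum_{j\geq1}\sum_{s\neq s'}p_sp_{s'}(GK)^j1(x_s,x_{s'})+\sum_{j\geq0}\sum_sp_s^2\,S\,K(GK)^j1(x_s,x_s).
\end{equation}

For $f\geq0$ on $I^2$, let $\|f\|=\sup\varphi_+(y)\varphi_+(y')f(y,y')$. In the integral defining $K_t$, put $z=x+(\ell-y)=x'+(\ell-y')$. As $h(y')\leq Cz$ and $h(x')\geq c$,
\[
 e^{y-x}\frac{h(y')}{h(x')}\leq Ce^\ell e^{-z/2}=Ce^\ell\big(\varphi_-(x)\varphi_-(x')\varphi_+(y)\varphi_+(y')\big)^2.
\]
By \eqref{eqn:green}, it follows that
\[
 Kf\leq C\frac{e^\ell}S\,\|f\|\,\varphi_-\otimes\varphi_-.
\]
Next, the Cauchy--Schwarz inequality and \eqref{eqn:greentwo} give
\begin{equation}\label{eqn:G}
 G(\varphi_-\otimes\varphi_-)(x_s,x_{s'})\leq C\ell^{-3}\quad\text{and}\quad\|G(\varphi_-\otimes\varphi_-)\|\leq C\ell^{-3}.
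\end{equation}
For the second bound, at heights $y<\ell/2$ we used \eqref{eqn:green} and $\varphi_+(y)\leq e^{-\ell/16}$ instead of \eqref{eqn:greentwo}. Therefore
\begin{equation}\label{eqn:contraction}
 GKf(x_s,x_{s'})\leq C\omega\|f\|\quad\text{and}\quad\|GKf\|\leq C\omega\|f\|.
\end{equation}
On the diagonal we use $e^{y-\ell}h(y)\leq C\varphi_+(y)^3$, \eqref{eqn:green} and $h(x_s)\geq c\ell$ to obtain
\begin{equation}\label{eqn:diagonal}
 p_s\,S\,Kf(x_s,x_s)\leq C\,\frac{p_se^{\ell-x_s}}{h(x_s)}\,\|f\|\leq\frac CM\|f\|.
\end{equation}
We choose $k_0$ so that $C\omega\leq1/2$ in \eqref{eqn:contraction}. Since $\|1\|\leq1$, \eqref{eqn:expansion} shows that the variance of $Z$ is at most $C\omega+C/M\leq Ce^{-k/2}$.

We now select paths with distinct final states. We discard a good path $\bu$ if there is another good path $\bu'$ with the same final state and $W_n(\bu')\geq W_n(\bu)$. Let $Z_*$ be the discarded weight, and let $f_*(y,y')=\frac M\ell e^{\ell-y'}\ind{y'\geq y}$. By \eqref{eqn:weight},
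\[
 Z_*\leq C\sum_{\bu\neq\bu'}w(\bu)w(\bu')\,f_*\big(W_n(\bu),W_n(\bu')\big)\ind{n\in\calT(\bu,\bu')}.
\]
For every $t$, using $y-x=y'-x'$ and $h(y')\leq C\ell$, we have
\[
 K_tf_*(x,x')\leq CM\frac{e^\ell}Se^{-x'}\ind{x'\geq x}\leq CM\frac{e^\ell}S\varphi_-(x)\varphi_-(x').
\]
Set $f^*=G(\sup_tK_tf_*)$. By \eqref{eqn:G}, both $\|f^*\|$ and $f^*(x_s,x_{s'})$ are at most $CM\omega$. For the pairs in the sum above, the last interval of the meeting set is preceded by a gap, because $\bu\neq\bu'$. Its length is determined by the earlier lengths. The expansion that led to \eqref{eqn:expansion} thus gives
\[
 \E[Z_*]\leq C\sum_{j\geq0}\Big(\sum_{s\neq s'}p_sp_{s'}(GK)^jf^*(x_s,x_{s'})+\sum_sp_s^2\,S\,K(GK)^jf^*(x_s,x_s)\Big).
\]
By \eqref{eqn:contraction} and \eqref{eqn:diagonal}, this is at most $CM\omega\leq Ce^{-k/2}$.

By the Chebyshev and Markov inequalities, $Z-Z_*\in[1/4,2]$ with probability at least $1-Ce^{-k/2}$. The remaining good paths have distinct final states. If one of them, $\bu$, ends at $s'$, we set $p'_{s'}=w(\bu)/(Z-Z_*)$. The other entries of $p'$ are zero. Since $W_n(\bu)\in B$, the second expression in \eqref{eqn:weight} shows that $p'$ is spread for large $S$. The first expression shows that $\log p'_{s'}\leq\log p_s+V_n(\bu)+\epsilon n+C$. Finally $\epsilon n\leq\epsilon_0n+Ck$ by \eqref{eqn:epsilon}, which proves \eqref{eqn:period}.
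\end{proof}

\subsection{Asymptotic behaviour of the distortion}

In the three theorems, the lower bound follows from Theorem \ref{thm:converse}. For the upper bound we estimate the mean of the best score in a random code. By \eqref{eqn:score}, some realisation of the code then has the required distortion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The code consists of $\nu$ initial steps of the random trellis, followed by $\nu$ independent copies of the random trellis of length $n=\floor{\theta\ell_0^3}$. At the start of each of these periods we maintain a number $m$ and a spread vector $p$, such that every state $s$ is reached with a score at least $m+\log p_s$. After the initial steps, this holds with $m=-a\nu$ and any spread vector.

In a given period, let $k^*$ be the least $k$ for which the conclusion of Lemma \ref{lem:period} holds. We replace $p$ by $p'$ and decrease $m$ by $\epsilon_0n+Ck^*$. If there is no such $k$, we keep $p$, join each state to itself by an arbitrary path, and decrease $m$ by $an$. Given the past, the second case has probability at most $C\ell_0^{-3}$. Moreover $\P(k^*>k)\leq Ce^{-k/2}$ for every $k$ in the range of the lemma. The mean decrease of $m$ is therefore at most $\epsilon_0n+C$ per period.

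At time $N=\nu+\nu n$ the best score is at least $m-\log S$, so its mean is at least $-\epsilon_0N-C\nu$. Hence
\[
 \lambda(D_N(S)-D^*)\leq\epsilon_0+C\ell_0^{-3},
\]
which proves the expansion of $D(S)$. It follows that the least $S$ with $D(S)\leq D^*+\epsilon$ satisfies $\log S+3\log\log S=\pi\sigma/\sqrt{2\lambda\epsilon}+O(1)$. This is the second statement.
\end{proof}

For fair bits, one can take for each $Y_t(\cdot)$ a uniform affine map over the field with two elements, and for $\varpi$ a uniform invertible affine map. The code is then a coset of a linear trellis code. By translation invariance, this linear code has the same distortion.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $A$ be as in Lemma \ref{lem:lower}, $L=\floor{\log S/(2A+4)}$ and $n=L^3$. We use the random trellis without the permutation, with labels defined at all times. For $t\leq n$ we set
\[
 P_t=\hP^X(|V_j|\leq L,\,j\leq t)\quad\text{and}\quad Z_t=\frac1S\sum_{\bu}e^{V_t(\bu)}\ind{|V_j(\bu)|\leq L,\,j\leq t}.
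\]
The sum runs over all paths of length $t$, from all initial states. It would not be changed by $\varpi$, so Lemma \ref{lem:manytotwo} applies. There are at most $(n+1)^{2j}$ meeting sets with $j$ intervals, and for each of them $\Theta_\calT\leq(e^{2L}/S)^j$ when the walk stays in $[-L,L]$. Thus
\[
 \E^X[Z_t]=P_t\quad\text{and}\quad\E^X[Z_t^2]\leq P_t^2+3\sum_{j\geq1}\Big(\frac{(n+1)^2e^{2L}}S\Big)^j.
\]
By the Chebyshev inequality, for large $S$,
\begin{equation}\label{eqn:success}
 \P^X(Z_t=0)\leq e^{-L}\quad\text{on the event }\{P_t\geq e^{-AL}\}.
\end{equation}

Let $\tau=n\wedge\inf\{t\geq1:P_t<e^{-AL}\}$. This is a stopping time for the source, and $\P(\tau=n)\geq1/2$ by Lemma \ref{lem:lower}. After the first $\nu$ letters, we cut the source into i.i.d. segments. Each segment has length $\tau+\nu$, where $\tau$ is computed from its own letters.

On the first $\tau-1$ steps of a segment we choose a path, from any state, whose score stays in $[-L,L]$. If there is none, we use a path fixed in advance. The remaining $\nu+1$ steps serve as a link to the initial state of the next path. In the same way, the first $\nu$ steps link $s_0$ to the first path. The links are determined by the source and by the labels at the other times. Hence, given the source, each label used by a link has law $Q$.

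We now bound the mean loss of score in a segment, or in any initial part of it. The first $\tau-1$ steps cost at most $L+Cne^{-L/2}$, by \eqref{eqn:success} and the Cauchy--Schwarz inequality. Let $\chi(x)=\E|\xi(x,Y)|$. The step $\tau$ costs at most $\E[\max_{t\leq n}\chi(X_t)]\leq Cn^{1/3}$, because $\chi(X)$ has a finite third moment. The last $\nu$ steps cost at most $C\nu$. The total is at most $CL$.

The $i$-th segment starts before time $n$ only if $\tau<n$ in all earlier segments. This event has probability at most $2^{1-i}$ and is independent of the letters of the $i$-th segment. The mean of the best score at time $n$ is therefore at least $-CL$, and $D_n(S)-D^*\leq CL/n=CL^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sliding}]
We take the values of $g$ i.i.d. with law $Q$, so that an edge now has the same label at all times. We use Section \ref{subsec:strip} with $\ell=\log S-2\sqrt{\log S}$, and set $n=\ceil{\sqrt\ell}\floor{\theta\ell^3}$. Iterating \eqref{eqn:survive} gives $\Pi^n1(\ell/2)\geq2^{-\ceil{\sqrt\ell}}$.

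We identify paths with words of length $n+\nu$. Let $r=\ceil{\log_b(2(n+\nu)^2)}$, and let $\mathcal U$ be the set of words in which no block of $r$ consecutive symbols appears twice. By a union bound, $\mathcal U$ contains at least half of all words. For large $\nu$ we have $r\leq\nu$, so a path of $\mathcal U$ visits no state twice. With $W_t(\bu)=\ell/2+V_t(\bu)+\epsilon t$, we set
\[
 Z=\frac1S\sum_{\bu\in\mathcal U}e^{V_n(\bu)+\epsilon n}\,\frac{h(W_n(\bu))}{h(\ell/2)}\ind{W_t(\bu)\in I,\,t\leq n}.
\]
The labels along such a path are independent, hence $\E[Z]\geq\frac12\Pi^n1(\ell/2)$.

Pairs of paths with no common edge contribute at most $\E[Z]^2$ to $\E[Z^2]$. For another pair $\bu,\bu'\in\mathcal U$, let $(r_i,t_i]$, $i\leq j$, be the maximal intervals of times at which $\bu'$ uses an edge of $\bu$. On each of them, $\bu'$ follows $\bu$ with a constant time shift. Given $\bu$ and this shift, the symbols of $\bu'$ on $(r_i-\nu,t_i]$ are prescribed. Two consecutive such ranges have fewer than $r$ points in common. Otherwise the two shifts would be equal, as $\bu\in\math{U}$, and the intervals would not be maximal.

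Given $\bu$, there are at most $(2n^3)^j$ choices of intervals and shifts. Each of them is realised by a fraction at most $\prod_ib^{r-\nu-(t_i-r_i)}$ of the words $\bu'$. We condition on the source and on the labels of $\bu$, and consider $b^n$ times the term of $\bu'$ in the sum defining $Z$. A step outside the intervals acts through $\Pi$, which has mass at most $1$. The $i$-th interval contributes a factor at most $C\ell e^\ell b^{t_i-r_i}$. Consequently
\[
 \E[Z^2]\leq\E[Z]^2+\E[Z]\sum_{j\geq1}\Big(\frac{Cn^3\ell\,b^re^\ell}S\Big)^j.
\]
Here $e^\ell/S=e^{-2\sqrt{\log S}}$, while $n$ and $b^r$ are bounded by powers of $\ell$. The Chebyshev inequality gives $\P(Z=0)\leq\ell^{-3}$ for large $\nu$.

We encode the source in consecutive blocks of $\nu+n$ letters. The first $\nu$ steps of a block lead to the initial state of a path counted by $Z$, if there is one. The mean loss of score per block is at most $a\nu+\epsilon n+\ell+an\ell^{-3}$. Some realisation of $g$ satisfies this bound, uniformly in the state at which the block starts, and it can be used for all blocks. Therefore
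\[
 \lambda(D^{\mathrm{sb}}(\nu)-D^*)\leq\epsilon(\ell)+C\ell^{-5/2}\leq\frac{\pi^2\sigma^2}{2(\nu\log b)^2}+C\nu^{-5/2}.\qedhere
\]
\end{proof}

Two questions are left open. For sources that are not symmetric, we have not proved that $(\log S)^2(D(S)-D^*)$ converges. The source then acts on the walk $V$ as a random environment, and Lemmas \ref{lem:upper} and \ref{lem:lower} do not give matching constants. For encoders with $S$ states, we have proved only the lower bound of Theorem \ref{thm:converse}.

\end{document}
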